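\documentclass[pra,floatfix,amsmath,amssymb,twocolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{physics}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\A}{\mathcal{A}}
\newcommand{\IQ}{\mathcal{I}_\text{Q}}
\newcommand{\IC}{\mathcal{I}_\text{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bn}{\boldsymbol{n}}

\begin{document}

\title{Collective spontaneous emission as a near-optimal probe of gravitational waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gravitational wave of amplitude $\A$ modulates the light emitted by an excited atom, and it has been estimated that $M\sim(Q\A)^{-2}$ atoms suffice to detect it, where $Q$ is the quality factor of the transition. We solve this problem for any waveform, to all orders in the modulation index, and with receivers at a finite distance $R$. The receivers cancel most of the predicted signal in a laboratory: the Fisher information per atom is at most $\frac{4}{15}(\omega_0R/c)^2$, where $\omega_0$ is the transition frequency, however narrow the line. We then improve both the readout and the scaling. Counting angular momentum saturates the quantum Fisher information and outperforms spectroscopy at every baseline. If $M$ unentangled atoms decay collectively from a $J=0$ to a $J=1$ level, the information grows as $M^2$, so that $M\propto\A^{-1}$ atoms suffice without loss. We also obtain the information of a short burst exactly in the presence of photon loss. For every $M$ and every efficiency it is within a factor of six of the optimum over all $M$-photon dipole sources, and within a factor of three of the corresponding optimum in a two-arm geometry.
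\end{abstract}

\maketitle

\textit{Introduction---}Gravitational waves (GWs) are detected by timing light between freely falling bodies. In Doppler tracking and pulsar timing, the signal of a single pass is the difference of two terms, one fixed by the wave at the emitter and one by the wave at the receiver~\cite{Estabrook,Detweiler}. It is natural to ask what changes when the emitter is a quantum system, and how much information a given number of atomic excitations can then deliver.

Paczos \textit{et al.}~\cite{Paczos} studied a two-level atom coupled to a scalar field. They showed that a plane GW leaves the decay rate unchanged at first order but puts direction-dependent sidebands on the emission spectrum. The associated Fisher information reaches $Q^2/3$ per atom, where $Q=\omega_0/\gamma_0$ is the ratio of transition frequency to linewidth. They inferred that $M\sim(Q\A)^{-2}$ atoms, a number available in cold-atom experiments, could reveal a sub-millihertz wave. Later work treated the electromagnetic field~\cite{Rahvar}, a cavity analog~\cite{Michalski}, and tidal corrections to multilevel decay rates~\cite{Tidal}. In an extended atomic array, a GW changes the total emission rate by an amount quadratic in the atom number~\cite{AryaZych}. The role of a gauge-invariant readout in such proposals was emphasized in Ref.~\cite{Gaudio}.

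In this Letter, we follow the light to its receivers and optimize what is done with it. The estimate of Ref.~\cite{Paczos} contains only the emitter term of the signal. With the receiver term restored, we show that the value $Q^2/3$ requires a baseline of order $c/\gamma_0$ or more. We then identify a measurement that is optimal for weak signals of any waveform. For a GW of frequency $\omega$ it yields, on average over the GW phase, $2(1+\gamma_0^2/\omega^2)$ times the information in the spectrum.

Our main result concerns many atoms. Starting from the same fully excited product state as Ref.~\cite{Paczos}, collective decay into several ground states raises the Fisher information from order $M$ to order $M^2$. No control pulses are needed. We compute this information with and without loss, and prove that no other source with the same photon number and emission channels exceeds it by more than a small constant factor.

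Several ingredients are known. Collective decay into equivalent ground states produces a flat population distribution~\cite{Orioli,Mok}, and multilevel superradiance can generate entangled light~\cite{Sivan}. Heisenberg scaling has been obtained from pairs of superradiant pulses~\cite{Paulisch} and from photonic singlets~\cite{Cable}. Our upper bound uses the purification method of Ref.~\cite{Escher}. We set $\hbar=c=1$ and write $\sinc x=\sin x/x$.

\textit{Setup---}The background is a plane wave traveling along $z$,
\begin{equation}\label{metric}
\dd s^2=-\dd t^2+\dd z^2+[\delta_{ab}+\A h_{ab}(t-z)]\dd x^a\dd x^b ,
\end{equation}
with $a,b\in\{x,y\}$, $h_{xx}=-h_{yy}=h_+$, $h_{xy}=h_\times$ and $h_+^2+h_\times^2\le1$. The waveform is known but arbitrary, and $\A$ is to be estimated. By the monochromatic wave we mean the case $h_+(u)=\cos\omega u$, $h_\times=0$ of Ref.~\cite{Paczos}.

Points with fixed spatial coordinates fall freely, with proper time $t$. A point-like source sits at the origin, and receivers cover the sphere $|\boldsymbol{x}|=R\gg1/\omega_0$. They may store the light and measure it jointly with the atoms in any way. We label a photon by its direction $\bn=(\sin\theta\cos\varphi,\sin\theta\sin\varphi,\cos\theta)$ and by $s=t-R$, where $t$ is the receiver's clock reading.

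The wave leaves the emission process unchanged and delays each photon by $\A D$, where
\begin{equation}\label{delay}
D(s,\bn)=\frac12\int_0^R\dd r\,n^an^bh_{ab}\big(s+r(1-\cos\theta)\big).
\end{equation}
This is the gauge-invariant delay of Ref.~\cite{Estabrook}. If $\ket{\Psi}$ is the atom-light state in flat spacetime, the received state is (see Appendix~\ref{app:prop})
\begin{equation}\label{state}
\ket{\Psi_\A}=\ee^{\ii\A\omega_0\hat D}\ket{\Psi},\qquad \hat D=\sum_m D(s_m,\bn_m),
\end{equation}
where the sum runs over photons. Like Ref.~\cite{Paczos}, we use the rotating-wave and Markov approximations and drop GW corrections that are not enhanced by the optical frequency. We do not expand the exponential. The quantum Fisher information~\cite{Braunstein} of Eq.~\eqref{state} is $\IQ=4\omega_0^2\operatorname{Var}\hat D$ for every $\A$.

Suppose that the source radiates into $d$ orthonormal patterns $f_j(\bn)$, which we call channels. The geometry then enters through two $d\times d$ matrices,
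\begin{equation}\label{KS}
K_{ij}=\int\dd\Omega\,f_i^*\!\cdot\! f_j\,D,\qquad S_{ij}=\int\dd\Omega\,f_i^*\!\cdot\! f_j\,D^2,
\end{equation}
which depend on $s$. We consider three cases (see Appendix~\ref{app:matrices}):
\begin{itemize}
\item A scalar emitter has $d=1$, $K=0$, and $S=S_0\equiv\int\dd\Omega\,D^2/4\pi$.
\item Electric dipoles in free space have $d=3$ and $\tr S=3S_0$. The eigenvalues of $K$ are $\pm\kappa$ and $0$.
\item In the two-arm geometry, atoms emit into two degenerate polarizations of a small lossy cavity aligned with $z$. The two outputs are sent along $x$ and $y$. Then $d=2$, $K=\operatorname{diag}(\kappa,-\kappa)$ with $\kappa=D(s,\boldsymbol{e}_x)$, and $S=K^2$.
\end{itemize}

\textit{Spontaneous emission---}Consider first one atom, excited at time $t_i$, with either a scalar coupling or a $J=0\to1$ dipole transition. Both radiate isotropically and give the same results. For the monochromatic wave,
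\begin{equation}\label{monodelay}
D=\frac{g}{\omega}\Big\{\sin[\omega s+\omega R(1-\cos\theta)]-\sin\omega s\Big\},
\end{equation}
where $g=\cos^2(\theta/2)\cos2\varphi$. With $\phi_i=\omega t_i$ and $\vartheta=\omega R\sin^2(\theta/2)$, the received spectrum at detuning $\delta$ is (see Appendix~\ref{app:single})
\begin{equation}\label{spectrum}
\begin{split}
\frac{\dd N}{\dd\delta\,\dd\Omega}&=\frac{\gamma_0}{8\pi^2}\left|\sum_{\nu=-\infty}^{\infty}\frac{\ii^\nu J_\nu(\tilde C)\,\ee^{\ii\nu(\phi_i+\vartheta)}}{\gamma_0/2-\ii(\delta+\nu\omega)}\right|^2,\\
\tilde C&=2\A\frac{\omega_0}{\omega}\,g\sin\vartheta .
\end{split}
\end{equation}
The modulation index $\tilde C$ differs from the index $\A\omega_0g/\omega$ of Ref.~\cite{Paczos} by the factor $2\sin\vartheta$. For $\omega R\ll1$ it reduces to $\frac12\A\omega_0R\sin^2\theta\cos2\varphi$, so the enhancement by $\omega_0/\omega$ disappears.

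The reason is that Ref.~\cite{Paczos} counts photons in modes labeled by conserved momenta. A receiver inside the wave sees the mode $k$ at the frequency $k[1-\A g\cos\omega(t-z)]$, just as the atom does. For a nearby receiver the two shifts cancel, as the equivalence principle requires. The formulas of Ref.~\cite{Paczos} follow from omitting the first term of Eq.~\eqref{monodelay}, which is appropriate if the photon stays in flight until the wave has died out. Since Eq.~\eqref{state} is a pure phase, we also find no redistribution of photon flux at order $\A\omega_0/\omega$, in contrast to Ref.~\cite{Rahvar}.

\textit{Fisher information---}For any waveform, one atom provides
\begin{equation}\label{single}
\IQ=4\omega_0^2\int_{t_i}^\infty\!\dd s\,\gamma_0\ee^{-\gamma_0(s-t_i)}S_0(s)\le\frac{4}{15}(\omega_0R)^2 .
\end{equation}
The bound does not involve the linewidth, and it is approached for a slowly varying wave at its crest. Reaching $Q^2/3$ by any measurement therefore requires $R\ge\sqrt5/(2\gamma_0)$. For the strontium clock transition this is $4\times10^{10}\,$m. Folding the path with freely falling mirrors gives at most $(\omega_0L)^2$ per photon, where $L$ is the total path length, because each segment contributes at most half its length to $|D|$.

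For the monochromatic wave, Appendix~\ref{app:single} evaluates Eq.~\eqref{single} in closed form. It also gives the classical Fisher information $\IC$ of the angle-resolved spectrum at $\A=0$. Their averages over $\phi_i$ are
\begin{equation}\label{averages}
\bar{\mathcal I}_\text{Q}=\frac{2\omega_0^2}{3\omega^2}\mathcal T(\omega R),\qquad
\bar{\mathcal I}_\text{C}=\frac{\omega_0^2\,\mathcal T(\omega R)}{3(\gamma_0^2+\omega^2)} .
\end{equation}
Here $\mathcal T(\zeta)=1-3/(2\zeta^2)+3\sin(2\zeta)/(4\zeta^3)$ is the usual sky-averaged response of a one-way link. It equals $\zeta^2/5$ for small $\zeta$ and tends to $1$ for large $\zeta$. At every baseline, spectroscopy thus falls short by the factor $2(1+\gamma_0^2/\omega^2)$.

A single fixed measurement recovers the rest. Let $\hat J_z$ be the total angular momentum of atoms and light about the GW axis. In flat spacetime $\hat J_z\ket{\Psi}=0$, whereas $\hat D$ changes $J_z$ by $\pm2$. The rotation $\hat Z=\ee^{\ii\pi\hat J_z/2}$ therefore fixes $\ket\Psi$ and anticommutes with $\hat D$, so that $\ev*{\hat Z}{\Psi_\A}=\ev*{\cos(2\A\omega_0\hat D)}{\Psi}$. The probability of finding $J_z/2$ odd is
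\begin{equation}\label{click}
p=\ev*{\sin^2(\A\omega_0\hat D)}{\Psi}=\tfrac14\A^2\IQ+O(\A^4).
\end{equation}
Its Fisher information $(\partial_\A p)^2/[p(1-p)]$ tends to $\IQ$ as $\A\to0$. This readout needs no spectral resolution and is the same for all waveforms. The argument holds for any number of photons.

\textit{Collective emission---}Now take $M$ atoms, each with one excited state $\ket e$ and $d$ ground states $\ket j$, one per channel. A $J=0\to1$ transition realizes $d=3$ in free space and $d=2$ in the cavity. The atoms start in $\ket{e}^{\otimes M}$ and decay in the Dicke limit~\cite{Dicke,Gross}, with jump operators $\hat L_j=\sqrt\gamma\sum_{\alpha=1}^M\ketbra{j}{e}_\alpha$. In free space $\gamma=\gamma_0/3$.

The total emission rate depends only on how many atoms have already decayed. As a result, the emission times $s_m$ factor out of the final state. What remains is a maximally entangled state of the symmetric subspaces of the atoms and of the photon channels. Appendix~\ref{app:collective} shows that, for any waveform,
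\begin{equation}\label{general}
\frac{\IQ}{4\omega_0^2}=\mathbb E\Bigg[\sum_m\frac{\tr S(s_m)}{d}+\sum_{m\ne m'}\frac{\tr[K(s_m)K(s_{m'})]}{d(d+1)}\Bigg],
\end{equation}
where $\mathbb E$ averages over emission times. The mean duration of the burst is at most $2(1+\ln M)/(\gamma M)$. For large $M$ it is therefore much shorter than the GW period, and $K$ and $S$ can be evaluated at $t_i$. In this short-burst limit,
\begin{equation}\label{main}
\IQ=\begin{cases}
4\omega_0^2\big[MS_0+\tfrac16M(M-1)\kappa^2\big], & d=3,\\[3pt]
\tfrac43\,\omega_0^2\kappa^2M(M+2), & d=2 .
\end{cases}
\end{equation}
For $d=3$, the first term is the result for independent atoms and the second is the collective gain. For the monochromatic wave, its average over $\phi_i$ is
\begin{equation}\label{limits}
\bar{\mathcal I}_\text{Q}=\begin{cases}
\frac{2}{15}(\omega_0R)^2M\big[1+\frac{M-1}{40}\big], & \omega R\ll1,\\[3pt]
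\frac23(\omega_0/\omega)^2M\big[1+\frac{M-1}{128}\big], & \omega R\gg1 .
\end{cases}
\end{equation}

The state has $J_z=0$, so the readout~\eqref{click} remains optimal. Moreover, the gain is available in a single shot. For $M\to\infty$ at fixed $Y=\A\omega_0\kappa M$,
\begin{equation}\label{oneshot}
p\to\begin{cases}\frac12(1-\sinc^2Y), & d=3,\\[2pt] \frac12(1-\sinc2Y), & d=2,\end{cases}
\end{equation}
while $p=0$ without the wave. One burst from $M\sim1/(\A\omega_0|\kappa|)$ atoms thus detects the wave with probability of order one. In the two-arm geometry, the beams can be returned by freely falling mirrors and recombined, with $\kappa$ now the round-trip delay. The readout then consists of counting the two circular polarizations and the two atomic sublevels.

The $M^2$ term resides entirely in atom-light correlations. The atoms alone carry no information, and the light alone carries only $4\omega_0^2M\tr(S-K^2)/d$.

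Next, let each photon be received with probability $\eta$. For a short burst, Appendix~\ref{app:loss} gives the exact result
\begin{equation}\label{lossy}
\frac{\IQ}{4\omega_0^2}=\frac{\eta M}{d}\tr(S-K^2)+\frac{2\kappa^2}{d+1}\,\mathbb E\frac{N(M+d)}{M-N+d},
\end{equation}
where the number $N$ of received photons is binomial with parameters $M$ and $\eta$. For comparison, consider any source that emits at most $M$ photons into the same channels. It may be driven, interacting, or entangled with a memory, provided that the wave acts only through Eq.~\eqref{state}. We prove that
\begin{equation}\label{upper}
\frac{\IQ}{4\omega_0^2}\le\eta M\norm{S-K^2}+\frac{\eta M^2\norm{K}^2}{\eta+(1-\eta)M},
\end{equation}
where the operator norms are maximized over the emission window. For all $M$ and $\eta$, the right side of Eq.~\eqref{lossy} is at least $2/[d(d+1)]$ times that of Eq.~\eqref{upper}. Uncontrolled decay is therefore within a factor of $6$ ($d=3$) or $3$ ($d=2$) of the best source emitting at the same phase of the wave. For a scalar emitter $K=0$, and Eq.~\eqref{upper} shows that no compact ensemble of the atoms of Ref.~\cite{Paczos} can exceed linear scaling.

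\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccc}
$R$ & $1\,$m & $2.5\times10^9\,$m & $\gg c/\omega$\\ \hline
Spectrum & $3.4\times10^{31}$ & $5.4\times10^{12}$ & $3.0\times10^{7}$\\
$J_z$, independent & $9.3\times10^{28}$ & $1.5\times10^{10}$ & $8.2\times10^{4}$\\
$J_z$, collective & $1.9\times10^{15}$ & $7.7\times10^{5}$ & $3.2\times10^{3}$
\end{tabular}
\end{ruledtabular}
\caption{Atom number at which $\A^2\bar{\mathcal I}=1$, from Eqs.~\eqref{averages} and~\eqref{limits}, for lossless emission in free space. The parameters are those of Ref.~\cite{Paczos}: $\A=10^{-21}$, $\omega/2\pi=0.1\,$mHz, $\omega_0/2\pi=429\,$THz and $\gamma_0/2\pi=1.35\,$mHz. The last row assumes a $J=0\to1$ line with these parameters.}
\label{table}
\end{table}

\textit{Discussion---}Table~\ref{table} compares the three strategies. At long baselines, spectroscopy requires about $3\times10^7$ atoms, as estimated in Ref.~\cite{Paczos}. Collective decay with angular momentum counting requires about $3\times10^3$. With receivers at one meter, the spectroscopic requirement rises by 24 orders of magnitude. A compact cold-atom experiment of this kind cannot detect the benchmark wave.

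These numbers are ideal limits and not an instrument design. The quadratic law holds while $(1-\eta)M\lesssim d$. For larger $M$ the last term of Eq.~\eqref{lossy} becomes $2\kappa^2\eta M/[(d+1)(1-\eta)]$, and Eq.~\eqref{upper} shows that this return to linear scaling is unavoidable. We have shown that $J_z$ counting is optimal only for $\eta=1$.

The free-space Dicke model also neglects dipole-dipole shifts, which spoil permutation symmetry in a dense sample~\cite{Gross}. A dilute sample in a cavity avoids them but can still decay into other modes. If it does so at the rate $\gamma/\mathcal C$ per excited atom, then for $d=2$ and $\eta=1$ (see Appendix~\ref{app:collective})
\begin{equation}\label{coop}
\IQ\ge\tfrac43\,\omega_0^2\kappa^2M(M+2)(M+1)^{-1/\mathcal C}.
\end{equation}
The scaling remains better than linear for any cooperativity $\mathcal C>1$.

\textit{Conclusion---}The information that spontaneous emission carries about a GW is set by the photon's flight to the receiver, and a narrow line cannot replace a long baseline. For a given baseline, counting angular momentum extracts all of it from a weak signal. Collective decay of fully excited atoms with several ground states changes the required atom number from $\A^{-2}$ to $\A^{-1}$ in the lossless case, and it stays within a constant factor of the quantum limit at any level of photon loss.

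\onecolumngrid
\appendix

\section{Propagation to the receivers}\label{app:prop}
Let $u=t-z$, $v=t+z$ and $G_{ab}=\delta_{ab}+\A h_{ab}(u)$. The orthonormal scalar modes on the metric~\eqref{metric} are~\cite{Garriga}
\begin{equation}
U_{k_vk_a}=\frac{(\det G)^{-1/4}}{\sqrt{(2\pi)^32k_v}}\exp\left[\ii k_ax^a-\ii k_vv-\frac{\ii}{4k_v}\int^u\dd u''\,G^{ab}k_ak_b\right],\qquad k_v>0 .
\end{equation}
We first rederive their known Wightman function $W$ between an event $(t,\boldsymbol x)$ and the source event $(t',\boldsymbol 0)$. Define $\bar G^{-1}$ as the average of $G^{-1}$ between $t'$ and $u$. The Gaussian integral over $k_a$ in $W=\int\dd k_v\dd^2k\,U(t,\boldsymbol x)U^*(t',\boldsymbol 0)$ equals
\begin{equation}
\frac{4\pi k_v\sqrt{\det\bar G}}{\ii(u-t')}\exp\left[\frac{\ii k_v\bar G_{ab}x^ax^b}{u-t'}\right].
\end{equation}
The remaining integral over $k_v$ gives
\begin{equation}\label{wightman}
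W=\frac{\Delta^{1/2}}{4\pi^2[\Sigma+\ii0\,(t-t')]},\qquad \Sigma=-(t-t')^2+z^2+\bar G_{ab}x^ax^b,\qquad \Delta=\frac{\det\bar G}{\sqrt{\det G(u)\det G(t')}} .
\end{equation}
Because $h$ is traceless and bounded, $\Delta=1+O(\A^2)$ uniformly in $u$ and $t'$. The dynamics of a point-like source depends on the field only through $W$ at $\boldsymbol x=\boldsymbol 0$, where $\Sigma=-(t-t')^2$. It therefore coincides with the flat-spacetime dynamics up to $O(\A^2)$. No power of the modulation index $\A\omega_0/\omega$ appears.

A photon created at $t'$ is absorbed at $(t,\boldsymbol x)$ with an amplitude proportional to $W$. This is integrated against a source amplitude $\alpha(t')\ee^{-\ii\omega_0t'}$, with $\alpha$ slowly varying. Since $W^*$ is then nonresonant, the rotating-wave approximation lets us replace $W$ by
\begin{equation}
W-W^*=-\frac{\ii\Delta^{1/2}}{2\pi}\,\delta(\Sigma),\qquad t>t' .
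\end{equation}
Put $\boldsymbol x=R\bn$ and $t=s+R$. At $t'=s$, using $\bar G=1+\A\bar h+O(\A^2)$ with $\bar h$ the average of $h$, we find $\Sigma=2\A RD+O(\A^2R^2)$. Furthermore, $\partial_{t'}\bar G=O(\A)/(u-t')$ and $x^ax^a/(u-t')=O(R)$ near the light cone, so $\partial_{t'}\Sigma=2R[1+O(\A)]$ in every direction. Hence $\Sigma$ vanishes at $t'=s-\A D+O(\A^2R)$, and the received amplitude is proportional to
\begin{equation}
\frac{1+O(\A)}{4\pi R}\,\alpha(s-\A D)\,\ee^{-\ii\omega_0s}\exp\left[\ii\A\omega_0D+O(\A^2\omega_0R)\right].
\end{equation}
We keep the phase $\A\omega_0D$ and drop the two error terms. We also drop the shift of $\alpha$, whose effect is smaller by the ratio of the bandwidth to $\omega_0$. The onset of the decay is understood to be smoothed over many optical periods, and a burst must satisfy $M\gamma\ll\omega_0$. The field is free between emission and reception, so every photon acquires this phase separately. This is Eq.~\eqref{state}.

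For the electromagnetic field we use geometric optics~\cite{MTW}. To leading order in $1/\omega_0$, the phase is constant along the same null geodesics, while photon number and polarization are transported along them without any factor of $\omega_0$. Equation~\eqref{state} thus holds in the same approximation. The local correction to dipole decay rates has relative size $\A\omega^2/\omega_0^2$~\cite{Tidal} and is dropped. In the two-arm geometry, we also neglect the response of the small cavity itself.

\section{Channel matrices}\label{app:matrices}
With $\mu=\cos\theta$, Eq.~\eqref{delay} has the form
\begin{equation}\label{Dpm}
D=D_+(s,\mu)\cos2\varphi+D_\times(s,\mu)\sin2\varphi,\qquad \sqrt{D_+^2+D_\times^2}\le\frac R2(1-\mu^2).
\end{equation}
The angular average of $D$ vanishes, so $K=0$ for a scalar emitter. Also,
\begin{equation}\label{S0}
S_0=\frac14\int_{-1}^1\dd\mu\,(D_+^2+D_\times^2)\le\frac{R^2}{16}\int_{-1}^1\dd\mu\,(1-\mu^2)^2=\frac{R^2}{15}.
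\end{equation}
The dipole patterns are $f_j=\sqrt{3/8\pi}\,(\boldsymbol e_j-n_j\bn)$, and $f_i\cdot f_j=3(\delta_{ij}-n_in_j)/8\pi$. Taking the trace gives $\tr S=3S_0$. Integration over $\varphi$ leaves only the $xy$ block of $K$:
\begin{equation}
K_{yy}=-K_{xx}=\kappa_+,\qquad K_{xy}=K_{yx}=-\kappa_\times,\qquad \kappa_{+,\times}=\frac3{16}\int_{-1}^1\dd\mu\,(1-\mu^2)D_{+,\times}.
\end{equation}
Its eigenvalues are $\pm\kappa$ with $\kappa^2=\kappa_+^2+\kappa_\times^2$. In the two-arm geometry, $K=\operatorname{diag}[D(s,\boldsymbol e_x),D(s,\boldsymbol e_y)]$ and $D(s,\boldsymbol e_y)=-D(s,\boldsymbol e_x)$. In both cases $\tr K=0$, $\tr K^2=2\kappa^2$ and $\norm K^2=\kappa^2$. In addition $S-K^2\ge0$, since $K$ and $S$ are the compressions of $D$ and $D^2$ to the span of the channels.

For the monochromatic wave and $\omega R\ll1$, we have $D_+=\frac R2(1-\mu^2)\cos\omega s$. Then $S_0=(R^2/15)\cos^2\omega s$ and $\kappa_+=(R/10)\cos\omega s$. For $\omega R\gg1$, the first term of Eq.~\eqref{monodelay} averages out of $\kappa_+$, which leaves
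\begin{equation}
\kappa_+=-\frac{3\sin\omega s}{32\omega}\int_{-1}^1\dd\mu\,(1-\mu^2)(1+\mu)=-\frac{\sin\omega s}{8\omega}.
\end{equation}
Together with Eq.~\eqref{S0closed} below, these values give Eq.~\eqref{limits}.

\section{Fisher information of one atom}\label{app:single}
The received amplitude for a scalar atom is
\begin{equation}
\psi(s,\bn)=\sqrt{\frac{\gamma_0}{4\pi}}\,\ee^{-\gamma_0(s-t_i)/2}\,\ee^{\ii\A\omega_0D},\qquad s>t_i .
\end{equation}
For a $J=0\to1$ atom, it is multiplied by a normalized state of the atom and the polarization that depends only on $\bn$. This factor affects neither $\operatorname{Var}\hat D$ nor the spectrum. Since $\langle\hat D\rangle=0$, Eq.~\eqref{single} follows from Eq.~\eqref{S0}.

For the monochromatic wave, set $\zeta=\omega R$ and $y=1-\mu$, and define
\begin{equation}
F(\zeta)=\frac38\int_0^2\dd y\,(2-y)^2\ee^{\ii\zeta y}=\frac{3\ii}{4\zeta^3}\left(\ee^{2\ii\zeta}-1-2\ii\zeta+2\zeta^2\right).
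\end{equation}
Then $1-\Re F=\mathcal T$. We have $D=(g/\omega)\Im w$ with $w=\ee^{\ii\omega s}(\ee^{\ii\zeta y}-1)$, and $(\Im w)^2=(|w|^2-\Re w^2)/2$. Therefore
\begin{equation}\label{S0closed}
S_0(s)=\frac1{6\omega^2}\left\{\mathcal T(\zeta)-\frac12\Re\left[\ee^{2\ii\omega s}\big(1-2F(\zeta)+F(2\zeta)\big)\right]\right\},
\end{equation}
and the time integral in Eq.~\eqref{single} gives
\begin{equation}
\IQ=\frac{2\omega_0^2}{3\omega^2}\left\{\mathcal T(\zeta)-\frac12\Re\left[\frac{\gamma_0\ee^{2\ii\phi_i}}{\gamma_0-2\ii\omega}\big(1-2F(\zeta)+F(2\zeta)\big)\right]\right\}.
\end{equation}
The last term vanishes on averaging over $\phi_i$.

To obtain the spectrum, write Eq.~\eqref{monodelay} as $\A\omega_0D=\tilde C\cos(\omega s+\vartheta)$. The Jacobi-Anger expansion and a Fourier transform in $s$ then give Eq.~\eqref{spectrum}. Let $\ell(\delta)=1/(\gamma_0/2-\ii\delta)$ and $r_\pm=\ell(\delta\pm\omega)/\ell(\delta)$. The logarithmic derivative of the spectrum with respect to $\tilde C$, at $\tilde C=0$, is
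\begin{equation}
-\Im\left[\ee^{\ii(\phi_i+\vartheta)}(r_+-r_-^*)\right].
\end{equation}
Its square averages over $\phi_i$ to $\frac12(|r_+|^2+|r_-|^2)-\Re(r_+r_-)$. We average this over the unperturbed Lorentzian $\gamma_0|\ell|^2/2\pi$. Each of $|r_\pm|^2$ averages to $1$. The product $r_+r_-$ is bounded and analytic in the upper half plane, so it averages to its value at $\delta=\ii\gamma_0/2$, which is $\gamma_0^2/(\gamma_0^2+\omega^2)$. Hence
\begin{equation}
\bar{\mathcal I}_\text{C}=\frac{\omega^2}{\gamma_0^2+\omega^2}\int\frac{\dd\Omega}{4\pi}(\partial_\A\tilde C)^2,\qquad
\bar{\mathcal I}_\text{Q}=2\int\frac{\dd\Omega}{4\pi}(\partial_\A\tilde C)^2,
\end{equation}
which proves Eq.~\eqref{averages}.

As a check, omit the receiver term of Eq.~\eqref{monodelay}, so that $S_0=\sin^2(\omega s)/6\omega^2$. Integrating Eq.~\eqref{single} over a time $T\ll1/\gamma_0$ gives $\frac13\gamma_0T(\omega_0/\omega)^2[1-\cos(\omega T+2\phi_i)\sinc\omega T]$, the quantum Fisher information of Ref.~\cite{Paczos}. Likewise $\bar{\mathcal I}_\text{C}$ becomes $\omega_0^2/[6(\gamma_0^2+\omega^2)]$, the phase average of their Weisskopf-Wigner result.

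\section{Collective decay}\label{app:collective}
\subsection{The emitted state}
Symmetric atomic states can be described by bosonic operators $\hat e$ and $\hat a_j$, with $\hat L_j=\sqrt\gamma\,\hat a_j^\dagger\hat e$. The total rate is $\hat\Gamma=\sum_j\hat L_j^\dagger\hat L_j=\gamma\,\hat e^\dagger\hat e\,(\sum_j\hat a_j^\dagger\hat a_j+d)$. After $m$ emissions it is the number
\begin{equation}
\Gamma_m=\gamma(M-m)(m+d).
\end{equation}
The amplitude for emission into channels $j_1,\dots,j_M$ at times $t_i=s_0<s_1<\dots<s_M$ is~\cite{Gardiner}
\begin{equation}
\hat L_{j_M}\ee^{-\hat\Gamma(s_M-s_{M-1})/2}\cdots\hat L_{j_1}\ee^{-\hat\Gamma(s_1-s_0)/2}\ket e^{\otimes M}.
\end{equation}
This is a function of the times alone, multiplied by $\hat a_{j_1}^\dagger\cdots\hat a_{j_M}^\dagger\ket0=\sqrt{M!}\,\Pi_M\ket{j_1\cdots j_M}$. Here $\Pi_M$ projects onto the symmetric subspace of $(\mathbb C^d)^{\otimes M}$, which has dimension $b_M=\binom{M+d-1}{M}$. Labeling photons by their order of emission, we obtain $\ket\Psi=\ket\chi\otimes\ket\Phi$ with
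\begin{equation}\label{Phi}
|\chi|^2=\prod_{m=0}^{M-1}\Gamma_m\ee^{-\Gamma_m(s_{m+1}-s_m)},\qquad
\ket\Phi=\frac1{\sqrt{b_M}}\sum_{j_1,\dots,j_M}\Pi_M\ket{j_1\cdots j_M}_\text{atoms}\ket{j_1\cdots j_M}_\text{light}.
\end{equation}
The state $\ket\Phi$ is invariant when the same real rotation acts on all atoms and photons. In particular, $\hat J_z\ket\Psi=0$.

The reduced channel state of the light is $\Pi_M/b_M$. We use the standard identity~\cite{Harrow}
\begin{equation}\label{haar}
\frac{\Pi_M}{b_M}=\int\dd\psi\,\big(\ketbra{\psi}\big)^{\otimes M},
\end{equation}
where $\dd\psi$ is the uniform measure on unit vectors in $\mathbb C^d$. It implies that any $k$ photons are in the state $\Pi_k/b_k$. This is $1/d$ for one photon and $(1+\mathrm{SWAP})/[d(d+1)]$ for two.

\subsection{Fisher information and detection probability}
Expand $\hat D^2$ at fixed emission times. The square of a one-photon term acts on the channels as $S(s_m)$, and a product of two different terms acts as $K(s_m)\otimes K(s_{m'})$. Since $\tr K=0$, we have $\langle\hat D\rangle=0$, and the reduced states above give Eq.~\eqref{general}.

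The mean duration of the burst is
\begin{equation}
\mathbb E(s_M-t_i)=\sum_{m=0}^{M-1}\frac1{\Gamma_m}=\frac1{\gamma(M+d)}\sum_{m=0}^{M-1}\left(\frac1{M-m}+\frac1{m+d}\right)\le\frac{2(1+\ln M)}{\gamma M}.
\end{equation}
For the monochromatic wave, $K(s)$ is a fixed matrix times a sinusoid of frequency $\omega$, and $\tr S(s)$ is a positive average of squares of such sinusoids. Replacing every $s_m$ by $t_i$ therefore changes each term of Eq.~\eqref{general} by at most $4\omega(1+\ln M)/(\gamma M)$ times its maximum over the GW phase. This bounds the error in Eq.~\eqref{main}.

For a short burst, Eq.~\eqref{haar} also gives
\begin{equation}
1-2p=\Re\int\dd\psi\,\ev{E}{\psi}^M,\qquad E_{ij}=\int\dd\Omega\,f_i^*\!\cdot\! f_j\,\ee^{2\ii\A\omega_0D}.
\end{equation}
Let $w_1$ and $w_2$ be the weights of $\psi$ on the eigenvectors of $K$ with eigenvalues $\pm\kappa$. At fixed $Y=\A\omega_0\kappa M$ with $\kappa\neq0$, we have $\ev{E}{\psi}=1+2\ii Y(w_1-w_2)/M+O(M^{-2})$ uniformly in $\psi$. The integrand thus tends to $\ee^{2\ii Y(w_1-w_2)}$. The $d$ weights are uniformly distributed on the simplex, so $w=w_1-w_2$ has density $1-|w|$ on $[-1,1]$ for $d=3$ and density $1/2$ for $d=2$. The Fourier transforms of these densities give Eq.~\eqref{oneshot}.

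\subsection{Finite cooperativity}
Independent decay into other modes adds $\gamma(M-m)/\mathcal C$ to the rate $\Gamma_m$, which is still a number. In the branch where all $M$ photons leave through the cavity, the atoms and channels are therefore again in the state $\ket\Phi$, and the burst is no longer than before. For $d=2$ this branch has probability
\begin{equation}
\prod_{m=0}^{M-1}\left[1+\frac1{\mathcal C(m+2)}\right]^{-1}\ge\exp\left[-\frac1{\mathcal C}\sum_{m=0}^{M-1}\frac1{m+2}\right]\ge(M+1)^{-1/\mathcal C}.
\end{equation}
It can be selected by measuring the total photon number, which commutes with $\hat D$. Discarding the other branches gives Eq.~\eqref{coop}. A similar no-jump estimate for two-level atoms appears in Ref.~\cite{Paulisch}.

\section{Photon loss and optimality}\label{app:loss}
\subsection{Exact information of the burst}
For a state $\rho=P/\tr P$, with $P$ a projector, and a unitary family generated by $X$, the spectral formula for the quantum Fisher information~\cite{Braunstein} reduces to
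\begin{equation}\label{flat}
\IQ=4\tr[\rho X(1-P)X].
\end{equation}
Suppose that $N$ photons are received and $l=M-N$ are lost. The distribution of $N$ does not depend on $\A$, and sectors with different $N$ are orthogonal, so $\IQ$ is the average over sectors. In a short burst $\hat D$ does not act on the emission times, and we need only consider $\ket\Phi$. The lost photons are in the state $\Pi_l/b_l$. By the Schmidt decomposition, the atoms and received photons are then in a state of the form $P/\tr P$.

Let $\hat D_N$ be the sum of $D$ over the received photons, and $\hat K_l$ the sum of $K$ over the lost ones. The reduced states of Appendix~\ref{app:collective} give
\begin{equation}\label{moments}
\langle\hat D_N^2\rangle=\frac Nd\tr(S-K^2)+\frac{N(N+d)}{d(d+1)}\tr K^2,\qquad
\langle\hat K_l^2\rangle=\frac{l(l+d)}{d(d+1)}\tr K^2 .
\end{equation}
It remains to find $P\hat D_N\ket\Phi$. This is the orthogonal projection of $\hat D_N\ket\Phi$ onto the space of vectors $O\ket\Phi$, where $O$ is any operator on the symmetric subspace of the lost photons. Label one received photon by $0$. We have $\Pi_{l+1}=(1+\sum_{m=1}^l\mathrm{SWAP}_{0m})\Pi_l/(l+1)$ and $b_{l+1}=b_l(l+d)/(l+1)$. Using $\tr K=0$,
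\begin{equation}
\ev*{O\hat D_N}{\Phi}=\frac{N}{b_{l+1}}\tr[(K\otimes O)\Pi_{l+1}]=\frac{N}{l+d}\,\frac{\tr[O\hat K_l\Pi_l]}{b_l}=\frac N{l+d}\ev*{O\hat K_l}{\Phi}
\end{equation}
for every such $O$. Hence $P\hat D_N\ket\Phi=\frac{N}{l+d}\hat K_l\ket\Phi$. Equations~\eqref{flat} and~\eqref{moments} now give, in this sector,
\begin{equation}
\frac{\IQ}{4\omega_0^2}=\langle\hat D_N^2\rangle-\frac{N^2\langle\hat K_l^2\rangle}{(l+d)^2}=\frac Nd\tr(S-K^2)+\frac{N(M+d)}{(d+1)(l+d)}\tr K^2 ,
\end{equation}
where we used $(N+d)(l+d)-Nl=d(M+d)$. Averaging over $N$ proves Eq.~\eqref{lossy}.

If instead the atoms are discarded and no photon is lost, then $P=\Pi_M$. The sum of $K$ over all photons commutes with $\Pi_M$, and Eq.~\eqref{flat} gives $4\omega_0^2M\tr(S-K^2)/d$, as stated in the main text.

\subsection{Upper bound for an arbitrary source}
The quantum Fisher information of a state is at most that of any purification~\cite{Escher}. We purify the source with its memory and retain the lost photons. To each lost photon we apply $\exp[-\ii\lambda\A\omega_0K(s)]$ with $\lambda$ real, which does not alter the received state.

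Each photon is then mapped into a received branch with amplitude $\sqrt\eta$ and a lost branch with amplitude $\sqrt{1-\eta}$. Its generator is $\omega_0X$, with $X=D\oplus(-\lambda K)$. On the emitted channels, $X$ and $X^2$ compress to
\begin{equation}
[\eta-\lambda(1-\eta)]K\qquad\text{and}\qquad\eta(S-K^2)+[\eta+\lambda^2(1-\eta)]K^2 ,
\end{equation}
respectively. Both are diagonal in time. The total generator conserves photon number, and its square has at most $M$ one-photon terms and $M(M-1)$ two-photon terms. Bounding the variance by the second moment,
\begin{equation}
\frac{\IQ}{4\omega_0^2}\le\eta M\norm{S-K^2}+\Big\{M[\eta+\lambda^2(1-\eta)]+M(M-1)[\eta-\lambda(1-\eta)]^2\Big\}\norm K^2 .
\end{equation}
Choose $\lambda=(M-1)\eta/q$ with $q=\eta+(1-\eta)M$. Then $\eta-\lambda(1-\eta)=\eta/q$, and the expression in braces equals $M\eta[1+(M-1)\eta/q]=\eta M^2/q$. This proves Eq.~\eqref{upper}.

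\subsection{Comparison}
We compare Eqs.~\eqref{lossy} and~\eqref{upper} term by term, for the same $K$ and $S$. Since $S-K^2\ge0$, its trace is at least its norm. The ratio of the first terms is therefore at least $1/d\ge2/[d(d+1)]$.

The function $N/(M-N+d)$ is convex on $[0,M]$. By Jensen's inequality, the ratio of the second terms is at least
\begin{equation}
\frac2{d+1}\,\frac{(M+d)\,q}{M[(1-\eta)M+d]} .
\end{equation}
This is at least $2/[d(d+1)]$ provided that $d(M+d)q\ge M[(1-\eta)M+d]$. Both sides of this inequality are affine in $\eta$. It reads $d(M+d)\ge Md$ at $\eta=1$ and $dM(M+d)\ge M(M+d)$ at $\eta=0$, so it holds for all $\eta\in[0,1]$. The burst thus attains at least the fraction $2/[d(d+1)]$ of the bound~\eqref{upper}.

\end{document}
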